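\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathcal M}

\begin{document}

\title[Local-global principle]{Local-global principle for groups of type $A_n$ over semi global fields with perfect residue field}
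\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete discretely valued field with perfect residue field $\kappa$. We show that the local-global principle with respect to divisorial discrete valuations holds for all simply connected groups of type $A_n$ over all function fields of curves over $K$ if and only if $\cd\kappa(\sqrt{-1})\le 1$. For groups defined over $K$ the exact bound is $2$, and if moreover the curve has good reduction there is no condition. Nothing is assumed about the characteristic of $\kappa$: we prove that the obstruction has no torsion at the residue characteristic. These statements fail for imperfect residue fields, even separably closed ones.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a complete discretely valued field with residue field $\kappa$, and let $F$ be the function field of a curve over $K$. Write $\Omega_F$ for the set of \emph{divisorial} discrete valuations of $F$, those given by codimension one points of regular proper models of $F$. For a linear algebraic group $G$ over $F$, the obstruction to the local-global principle for $G$-torsors is
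$$\Sha_{div}(F,G)=\ker\Big(H^1(F,G)\to\prod_{\nu\in\Omega_F}H^1(F_\nu,G)\Big).$$

The study of this set grew out of the patching method of Harbater, Hartmann and Krashen (\cite{HHK}). Colliot-Th\'el\`ene, Parimala and Suresh (\cite{CPS}) conjectured that it is trivial if $K$ is $p$-adic and $G$ is semisimple simply connected. For classical groups this was proved when $p$ is good for $G$ (see \cite{PPS}, \cite{PS}). Over other fields $K$ the analogous statement can fail: in \cite{C6} there are counterexamples with $\cd\kappa\ge4$.

By a \emph{group of type $A$} we mean a semisimple simply connected group whose simple factors are of type $A_n$, for varying $n$. The closest earlier work is that of Suresh (\cite[Theorems 1.1--1.3]{Su}). Let $G$ be of type $A_n$, and assume that ${\rm char}(\kappa)$ does not divide $n+1$ and, for outer forms, is not $2$. Suresh shows that $\Sha_{div}(F,G)$ is trivial in three cases:
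\begin{itemize}
\item $\cd_\ell\kappa\le1$ for the primes $\ell$ dividing $n+1$;
\item $G$ is defined over $K$ and $\cd_\ell\kappa\le2$ for these primes;
\item $G$ is defined over $K$ and the curve has good reduction.
\end{itemize}

For perfect $\kappa$ we remove the assumption on the characteristic from all three results, and we replace the bounds on $\cd_\ell\kappa$ by necessary and sufficient conditions. In this setting $\Sha_{div}(F,G)$ is an abelian group, killed by $n+1$ if $G$ is of type $A_n$ (\ref{unitary}).

\begin{theorem}[\ref{wild}]\label{A}
Suppose that $\kappa$ is perfect of characteristic $p>0$. For every group $G$ of type $A$ over $F$, the group $\Sha_{div}(F,G)$ has no $p$-torsion. In particular it is trivial if $G$ is of type $A_n$ and $n+1$ is a power of $p$.
\end{theorem}

Here $\cd\kappa$ is arbitrary, $K$ may have characteristic $0$ or $p$, and outer forms with $p=2$ are included.

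\begin{theorem}[\ref{sufficient}, \ref{necessary}]\label{B}
Suppose that $\kappa$ is perfect, and let $\ell$ be any prime.
\begin{enumerate}
\item[(a)] $\Sha_{div}(F,G)$ has no $\ell$-torsion for all $F$ and all groups $G$ of type $A$ over $F$ if and only if $\cd_\ell\kappa(\sqrt{-1})\le1$.
\item[(b)] $\Sha_{div}(F,G)$ has no $\ell$-torsion for all $F$ and all groups $G$ of type $A$ over $K$ if and only if $\cd_\ell\kappa(\sqrt{-1})\le2$.
\end{enumerate}
\end{theorem}

For these groups and perfect $\kappa$, this answers the question raised in \cite{Su} about residue fields of cohomological dimension less than $4$.

\begin{theorem}[\ref{sufficient}]\label{C}
Suppose that $\kappa$ is perfect. Let $X$ be a smooth projective geometrically connected curve over $K$ with good reduction, and $G$ a group of type $A$ over $K$. Then $\Sha_{div}(K(X),G)=\{1\}$.
\end{theorem}

Perfectness cannot be dropped from any of these theorems.

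\begin{theorem}[\ref{imperfect}]\label{D}
For every prime $p$ there are a field $K$ with separably closed residue field of characteristic $p$, an elliptic curve $X$ over $K$ with good reduction and a central division algebra $D$ of degree $p^2$ over $K$ such that $\Sha_{div}(K(X),SL_1(D))\ne\{1\}$.
\end{theorem}

In this example $[\kappa:\kappa^p]=p^4$. We do not determine which imperfect residue fields admit such examples.

At the primes different from ${\rm char}(\kappa)$ we use two results of \cite{Su}, recalled in \S\ref{cd}. The proof of (\ref{A}) is independent of \cite{Su}. It uses Mehmeti's patching on Berkovich curves (\cite{Me}), and the main work concerns wildly ramified algebras at real valuations of rational rank $2$. We study the reduced norm through a group of components of its kernel, in the spirit of Serre's geometric local class field theory. The inductions on the index adapt those of Wang and Yanchevski\u\i\ (\cite{Y1}, \cite{Y2}) and of Bayer-Fluckiger and Parimala (\cite{BP1}). For two dimensional local fields, Matsukawa (\cite{Ma}) has recently proved that $SK_1$ vanishes, wild algebras included, by other methods. The use of loops in the reduction graph to produce counterexamples comes from \cite{C6}.

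The paper is arranged as follows. Notation and an induction lemma are in \S\ref{prel}. In \S\S\ref{h3}--\ref{suk} we compute $H^3$, reduced norms and reduced Whitehead groups at valuations which are not divisorial. In \S\ref{passage} we compare these valuations with divisorial ones. We prove (\ref{A}) in \S\ref{lgp}, and the positive parts of (\ref{B}) and (\ref{C}) in \S\ref{cd}. The counterexamples are in \S\ref{examples}.

\section{Preliminaries}\label{prel}

Our reference for involutions is \cite{KMRT}. Let $L$ be an infinite field, $E/L$ a quadratic \'etale algebra with conjugation $c\mapsto\bar c$, and $A$ a central simple algebra over $E$ with a unitary involution $\tau$. Every absolutely simple group of type $A$ is of the form $SU(A,\tau)$. In the \emph{inner case} $E=L\times L$, $A=A_0\times A_0^{op}$ and $SU(A,\tau)=SL_1(A_0)$. In the \emph{outer case} $E$ is a field. In every characteristic, hermitian forms over $(A,\tau)$ satisfy Witt cancellation, and a form which is hyperbolic over an extension of odd degree is hyperbolic (\cite{BL}, \cite[\S6]{KMRT}).

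\begin{lemma}\label{normal}
For every $x\in A^*$ there is a symmetric $y\in A^*$ with $\tau(xy)\in E[xy]$.
\end{lemma}

\begin{proof}
For $c\in E$ consider the linear equation $cxy+\tau(cxy)=1$ for a symmetric element $y$. That it has a unique solution, and that this solution is invertible, is a Zariski open condition on $c$. Over an algebraic closure of $L$ the condition holds for $c=(1,0)$. So it holds for some $c\in E^*$.
\end{proof}

Here $xy\,\tau(xy)^{-1}$ is unitary, of reduced norm $\Nrd(x)/\overline{\Nrd(x)}$. Conversely a unitary $u$ equals $x\tau(x)^{-1}$ for any invertible $x=c+\bar cu$. Hence Hilbert 90 gives the well known bijection (cf.\ \cite[p.~202]{KMRT})
\begin{equation}\label{kernel}
\NN(A):=E^*/L^*\Nrd(A^*)\ \simeq\ \ker\big(H^1(L,SU(A,\tau))\to H^1(L,U(A,\tau))\big).
\end{equation}

Let $H$ be the smooth $L$-group with $H(L)=\{x\in A^*\mid\Nrd(x)\in L^*\}$. The reduced Whitehead group $SUK_1(A)$ is the quotient of $H(L)$ by the subgroup generated by the symmetric elements and the commutators of $A^*$. This subgroup does not depend on $\tau$. In the inner case $SUK_1(A)=SK_1(A_0)$ and $\NN(A)=L^*/\Nrd(A_0^*)$. Both $SUK_1(A)$ and $\NN(A)$ depend only on the Brauer class, are killed by the index, and inject under extensions of degree prime to the index (\cite{Y1}, \cite{CM}). When we work with a division algebra $D$ in the inner case, we take it to be central over $L$, and we put $E=L$ and $SUK_1(D)=SK_1(D)$.

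A field is \emph{$\ell$-special} if its absolute Galois group is a pro-$\ell$ group. Let $L$ be $\ell$-special and $D$ a division algebra of degree $n>1$; in the outer case $\ell=2$. Call a subfield $M\subset D$ \emph{admissible} if $M/L$ is cyclic of degree $\ell$ (inner case), or is biquadratic and contains $E$ (outer case). Let $D'$ be the centralizer of $M$ and $\sigma$ a generator of $\Gal(M/E)$. In the outer case let $L_1,L_2$ be the other two quadratic subfields of $M$ and $\tau_i$ the generator of $\Gal(M/L_i)$. Each $\tau_i$ extends to a unitary involution of $D$ (\cite[4.14]{KMRT}), which preserves $D'$. Call a class in $M^*/\Nrd(D'^*)$ \emph{balanced} if it is fixed by $\sigma$ (inner case), or meets both $L_1^*$ and $L_2^*$ (outer case).

\begin{lemma}\label{induction}
Every element of $SUK_1(D)$ has a representative $x$ which commutes with an admissible subfield $M$. For any such pair, $x$ is trivial in $SUK_1(D)$ provided that every balanced class meets $L^*$ and that $SUK_1(D')$ is trivial (for both $\tau_1$ and $\tau_2$ in the outer case).
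\end{lemma}

\begin{proof}
Admissible subfields exist, because a general element of $D$, symmetric in the outer case, is separable of degree $n$ over $L$. This settles the first assertion for central $x$. Let $x$ be non central. In the inner case $x$ is not purely inseparable over $L$, since that would give $x^n=\Nrd(x)=1$. So $L(x)$ contains an admissible subfield. In the outer case we may assume that $E(x)$ is $\tau$-stable (\ref{normal}). Then $E(x)$ contains an admissible subfield, unless it is purely inseparable over $E$. In the latter case $x^n\in L$, so $x$ is symmetric and its class is trivial.

Put $z=\Nrd_{D'}(x)$. In the inner case $z=b/\sigma(b)$, and the class of $b$ is balanced. So we may take $b=\Nrd_{D'}(y)$. If $j\in D^*$ induces $\sigma$ on $M$, then $x[y,j]^{-1}\in SL_1(D')$, and we are done.

In the outer case $N_{M/E}(z)\in L$. Thus $z/\tau_1(z)$ lies in $L_2$ and has norm $1$ over $L$. By Hilbert 90, $z=b_1b_2$ with $b_i\in L_i^*$. The class of $b_1$ is balanced, so we may take $b_1=\Nrd_{D'}(x_1)$. Then $x_1$ and $x_1^{-1}x$ define elements of $SUK_1(D')$ for $\tau_1$ and $\tau_2$ respectively, and both are trivial.
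\end{proof}

Now let $L$ be any henselian field with valuation $v$ and perfect residue field $k$. We refer to \cite{JW} and \cite{TW} for valued algebras. The valuation extends to $D$, with value group $\Gamma_D$ and residue algebra $\bar D$. The centre $k_D$ of $\bar D$ is abelian over the residue field $k_E$ of $E$, and conjugation gives a surjection $\theta:\Gamma_D\to\Gal(k_D/k_E)$.

Suppose that $E/L$ is an unramified quadratic extension. Write $x=s_1+\omega s_2$, with $s_i$ symmetric and $\omega\in E$ a lift of a generator of $k_E/k$. Then $v(s_i)\ge v(x)$, so \emph{every value of $D$ is the value of a symmetric element}. The automorphism of $k_D$ induced by $\tau$ acts on $\Gal(k_D/k_E)$ by inversion. Hence $k_D/k$ is Galois with generalized dihedral group. We call the elements outside $\Gal(k_D/k_E)$ \emph{reflections}. Each is induced by an involution ${\rm Int}(d)\circ\tau$ with $d$ symmetric.

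Finally, a \emph{non-divisorial} valuation of $F$ will mean a real valued valuation $v$ which extends that of $K$ and whose residue field is algebraic over $\kappa$. Its rational rank is $1$ or $2$. We write $F_v^h$ for the henselization, and $F_v^{(\ell)}$ for the fixed field of an $\ell$-Sylow subgroup of the absolute Galois group of $F_v^h$.

\section{Cohomology in degree three}\label{h3}

In \S\S\ref{h3}--\ref{suk}, $\kappa$ is perfect of characteristic $p>0$. Let $k$ be algebraic over $\kappa$, and put $\Xi(k)=H^1(k,\Q_p/\Z_p)$. Since $\cd_pk\le1$, the functor $H^1(k,-)$ is right exact on $p$-primary torsion modules. Hence $\Xi(k)$ is divisible. For the same reason, if $k'/k$ is finite Galois with group $g$ and $m$ is a power of $p$, then corestriction induces an isomorphism from the coinvariants
\begin{equation}\label{coinv}
(\Xi(k')[m])_g\simeq\Xi(k)[m].
\end{equation}
If $g$ is cyclic, then $\Xi(k)\to\Xi(k')^g$ is onto, because $H^2(g,\Q_p/\Z_p)=0$.

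Call a $p$-primary torsion Galois module over $k$ \emph{acyclic} if its $H^1$ vanishes over every finite extension of $k$. This property passes to quotients, extensions and direct sums. It also passes to tensor products with arbitrary discrete modules, since these are quotients of sums of permutation modules.

For a field $M\supset K$ put $H^3(M)=H^3(M,\Q_p/\Z_p(2))$, with Kato's definition in characteristic $p$. Let $\breve M$ be a compositum of $M$ with the maximal unramified extension of $K$. The theorems of Merkurjev--Suslin and Bloch--Gabber--Kato and the Hochschild--Serre spectral sequence give a functorial exact sequence
\begin{equation}\label{HS}
0\to H^1\big(\Gal(\breve M/M),K_2(\breve M)\otimes\Q_p/\Z_p\big)\to H^3(M)\to H^3(\breve M).
\end{equation}
If $M$ is algebraic over $F$, then $\breve M$ is a $C_2$ field (\cite{La}). So reduced norms over $\breve M$ are surjective, $H^3(\breve M)=0$, and $SK_1$ vanishes over $\breve M$ (\cite{Y2}).

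Let $v$ be a non-divisorial valuation of $F$. Let $L$ be a finite separable extension of $F_v^{(p)}$, with residue field $k$ and value group $\Gamma_L$. Then $\Gal(\breve L/L)$ is the absolute Galois group $\Gal_k$ of $k$.

\begin{prop}\label{residue}
The map $\{a,b\}\mapsto v(a)\wedge v(b)$ induces $H^3(L)\simeq H^1(k,\Lambda^2\Gamma_L\otimes\Q_p/\Z_p)$.
\end{prop}

\begin{proof}
Let $\OO$ be the valuation ring of $\breve L$. The sequence $\OO^*\otimes\breve L^*\to K_2(\breve L)\to\Lambda^2\Gamma_L\to0$ is exact. So by \eqref{HS} it suffices to show that $\OO^*/\OO^{*m}$ is acyclic for every power $m$ of $p$. For $k'/k$ finite, $H^1(k',\OO^*)=0$, and $H^2(k',\OO^*)={\rm Br}(k')$ has no $p$-torsion. Since $\cd_pk'\le1$, the group $H^2(k',\OO^{*m})$ has no $p$-torsion either. The claim follows.
\end{proof}

\begin{cor}\label{rank1}
If $v$ has rational rank $1$, then $H^1(L,G)=\{1\}$ for every group $G$ of type $A$.
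\end{cor}

\begin{proof}
The field $L$ is $p$-special, and $H^3$ vanishes over all its finite separable extensions. So $L$ has separable dimension at most $2$. Over such fields Serre's Conjecture II holds in type $A$ (\cite[24.8]{Sus}, \cite[Th\'eor\`eme 7]{Gi}, \cite{BFT}).
\end{proof}

\emph{From now until the end of \S\ref{suk}, $v$ has rational rank $2$.} Then $v(F^*)\simeq\Z^2$ and $F_v^h$ is defectless (\cite{Ku}). So $L$ is defectless and $\Gamma_L\simeq\Z_{(p)}^2$. Fix a generator of $\Lambda^2\Gamma$ for $F_v^{(p)}$. Dividing it by the ramification index gives a generator for each $L$, and so identifies $H^3(L)$ with $\Xi(k)$. For a separable extension $L'/L$ of degree $p$ we then have:
\begin{itemize}
\item if $L'/L$ is unramified, restriction and corestriction are those of the residue fields;
\item if $L'/L$ is ramified, restriction is multiplication by $p$ and corestriction is the identity.
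\end{itemize}
The last assertion holds because $\cores\circ\res=p$ and $\Xi(k)$ is divisible.

\section{Reduced norms at valuations of rational rank two}\label{nrd}

Let $D$ be a central division algebra of degree $n$ over $L$. Since ${\rm Br}$ vanishes on the finite extensions of $k$, we have $\bar D=k_D$. Put $f=[k_D:k]$. Let $Z\subset D$ be an unramified lift of $k_D$, let $C$ be its centralizer, and put $m=\deg C=n/f$. The algebra $C\otimes_Z\breve L$ is a division algebra with value group $\Gamma_C$, and its reduced norm is onto. Hence $m$ is the index of $D\otimes\breve L$, and $m\Gamma_C=\Gamma_L$. As $\theta(\Gamma_C)=1$, we get $[\Gamma_D:\Gamma_L]\ge m^2f$. The fundamental inequality forces equality. Thus $D$ is defectless and $[\Gamma_L:n\Gamma_D]=f$.

Define
$$r_D:L^*/\Nrd(D^*)\to\Xi(k),\qquad\lambda\mapsto(\lambda)\cup[D],$$
and let $I(D)$ be its image. If $n=p$, then $r_D$ is injective (\cite[12.2]{MS}, \cite[Th\'eor\`eme 6]{Gi}).

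We first treat the case $f=1$. Put $\breve D=D\otimes\breve L$ and
$$U_c=\{x\in\breve D\mid v(x-1)\ge c\},\qquad U=\bigcup_{c>0}U_c,\qquad R=[U,\breve D^*].$$
The group $S=SL_1(\breve D)=[\breve D^*,\breve D^*]$ lies in $U$, because the residue of an element of $S$ is an $m$-th root of unity. Every unit of $\breve D$ lies in $\breve L^*U$. So $\breve D^*/R$ is a central extension of $\Gamma_D/\Gamma_L$, and the commutator induces a surjection
$$\Z/m\simeq\Lambda^2(\Gamma_D/\Gamma_L)\to S/R.$$
Therefore $\Pi_D=S/R(S\cap U_c)$ is independent of $c$ for large $c$. It is cyclic of order dividing $m$. Every ring automorphism of $\breve D$ which preserves $v$ acts trivially on it.

For $\lambda\in L^*$ choose $d\in\breve D^*$ with $\Nrd(d)=\lambda$. The cocycle $\gamma\mapsto d^{-1}\gamma(d)$ defines a homomorphism
$$\delta:L^*/\Nrd(D^*)\to\Hom(\Gal_k,\Pi_D).$$

\begin{lemma}\label{components}
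If $f=1$, then $\delta$ is an isomorphism. If moreover $m>1$, then $\Pi_D\ne1$.
\end{lemma}

\begin{proof}
We first show that $U/U_c$ and $RU_c/U_c$ have trivial $H^1$. Fix $0<\epsilon<c$. The quotients $U_{i\epsilon}/U_{(i+1)\epsilon}$ are semilinear modules over the valuation ring of $\breve L$, killed by a power of $p$. They are acyclic, since unramified extensions have integral elements of trace $1$. So $U_\epsilon/U_c$ has trivial $H^1$, and its abelianization is acyclic.

Put $R_0=\breve D^*$ and $R_{i+1}=[U_\epsilon,R_i]\subset U_{(i+1)\epsilon}$. For $y\in R_i$ the map $u\mapsto[u,y]$ is a homomorphism $U_\epsilon\to R_{i+1}/R_{i+2}$. Hence $R_{i+1}U_c/R_{i+2}U_c$ is a quotient of $(U_\epsilon/U_c)^{ab}\otimes\Z[R_i]$, and is acyclic. So $R_1U_c/U_c$ has trivial $H^1$. A cocycle takes finitely many values, so letting $\epsilon$ tend to $0$ proves the claim.

We shall use two further remarks.
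\begin{enumerate}
\item If $d^{-1}\gamma(d)\in U_c$ for all $\gamma$, then $d\in D^*U_c$. To see this, take the trace of $\alpha d$, where $\alpha$ is integral of trace $1$ in a large unramified extension. The same holds with $L$ in place of $D$.
\item There is a constant $c_0$ such that, for large $c$, every $a\in\breve L\cap U_c$ is the reduced norm of an element of $U_{c-c_0}$, which lies in $D$ if $a\in L$. This is Hensel's lemma for $\Nrd(1+Ty)$, where $y\in D$ has nonzero reduced trace.
\end{enumerate}

Take $c$ large. Suppose that $\delta(\lambda)=0$. By the claim we can multiply $d$ by an element of $R$ so that all $d^{-1}\gamma(d)$ lie in $U_c$. Then $\lambda\in\Nrd(D^*)$ by (1) and (2).

Choose $d_1,d_2\in D^*$ whose values form a basis of $\Gamma_D$. Then $w=[d_1,d_2]$ generates $\Pi_D$, and has some order $p^a$ in $U/U_c$. Any $\chi\in\Hom(\Gal_k,\Pi_D)$ lifts to a homomorphism $\tilde\chi:\Gal_k\to\Z/p^a$. By the claim there is $d\in U$ with $d^{-1}\gamma(d)\equiv w^{\tilde\chi(\gamma)}$ modulo $U_c$. By (1), $\Nrd(d)\in\lambda U_c$ for some $\lambda\in L^*$. By (2) we can multiply $d$ by an element of $U_{c-c_0}$ so that $\Nrd(d)=\lambda$. Then $\delta(\lambda)=\chi$.

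The elements $d_1^id_2^j$ with $0\le i,j<m$ form a basis of $\breve D$, and their values are distinct modulo $\Gamma_L$. If $m>1$, then $w\ne1$; put $e=v(w-1)$. By bilinearity $v(xy-yx)\ge v(x)+v(y)+e$ for all $x,y\in\breve D$. So $v(x-1)>e$ for all $x\in R$, and $w$ is nontrivial in $\Pi_D$.
\end{proof}

\begin{prop}\label{totram}
If $f=1$, then $r_D$ is an isomorphism onto $\Xi(k)[m]$.
\end{prop}

\begin{proof}
By (\ref{components}) we may assume that $m>1$ and $\Xi(k)\ne0$. We show by induction that $r_D$ is injective and $|\Pi_D|=m$. We know this for $m=p$.

Let $m>p$. Let $L'\subset D$ be separable of degree $p$ over $L$, with centralizer $D'$. Then $L'/L$ is ramified and $[\Gamma_D:\Gamma_{D'}]=p$. So the natural map $\iota:\Pi_{D'}\to\Pi_D$ has image $\Pi_D^p$. Under $\delta$ it corresponds to
$$N_{L'/L}:L'^*/\Nrd(D'^*)\to L^*/\Nrd(D^*),$$
and $r_D\circ N_{L'/L}=r_{D'}$ is injective. Hence $\iota$ is injective. So $\Pi_D^p$ has order $m/p>1$, and $|\Pi_D|=m$. It follows that the $p$-torsion of $L^*/\Nrd(D^*)$ lies in the image of $N_{L'/L}$. Thus $r_D$ is injective.

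Identify $\Pi_D$ with $\Z/m$. Given $\chi\in\Xi(k)[m]$, choose $\lambda$ with $\delta(\lambda)=\chi$. By (\ref{components}), $\lambda$ is a reduced norm over the unramified extension defined by $\chi$. So $r_D(\lambda)$ is a multiple of $\chi$. It has the same order as $\chi$, and therefore $\chi\in I(D)$.
\end{proof}

\begin{theorem}\label{norms}
For every $D$ the map $r_D$ is injective, it maps $\OO_L^*$ onto $\Xi(k)[m]$, and
$$I(D)=\{\chi\in\Xi(k)\mid m\chi\text{ vanishes over }k_D\}.$$
\end{theorem}

\begin{proof}
Let $g=\Gal(k_D/k)$, with character group $\hat g\subset\Xi(k)$. Since $m\Gamma_C=\Gamma_L$, the map $r_C:\OO_Z^*\to\Xi(k_D)[m]$ is onto by (\ref{totram}). It is $g$-equivariant, and $r_D\circ N_{Z/L}=\cores\circ r_C$. Every unit of $L$ is the norm of a unit $\mu$ of $Z$, because $k$ is perfect. So \eqref{coinv} gives the second assertion. If $r_D(N_{Z/L}\mu)=0$, then by \eqref{coinv} we can multiply $\mu$ by elements $\gamma(u)/u$ so that $r_C(\mu)=0$. Then $\mu\in\Nrd(C^*)$. So the units in the kernel of $r_D$ are reduced norms.

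The map $mr_D$ now induces a homomorphism $\rho:\Gamma_L/n\Gamma_D\to\hat g$ between groups of order $f$. The remaining assertions follow once $\rho$ is onto. We prove this by induction on $f$. Let $\alpha\in\hat g$ have order $p$. The centralizer of the corresponding subfield of $Z$ has the same $m$ and $k_D$. So ${\rm im}(\rho)+\langle\alpha\rangle=\hat g$ by induction. If $\rho\ne0$, we take $\alpha\in{\rm im}(\rho)$ and are done.

It remains to exclude the case $\rho=0$, $f=p$. Then every element of $\Gamma_L$ is the value of some $\lambda$ with $r_D(\lambda)=0$. If $m=1$, this contradicts injectivity in degree $p$. Let $m>1$, and let $j\in D^*$ induce a generator of $\Gal(Z/L)$. Then $j^p\in C$ and $v(j^p)\notin p\Gamma_C$. By (\ref{totram}) each such $\lambda$ is $\Nrd_C(c)$ for some $c\in C^*$, and $v(c)\in\Gamma_C$ can be prescribed. Choose it so that $v(c)\wedge v(j^p)$ generates $\Lambda^2\Gamma_C$. Let $\varphi$ be conjugation by $j$. Then $s=c^{-1}\varphi(c)$ lies in $SL_1(C)$, and
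$$c^{-1}\varphi^p(c)=s\,\varphi(s)\cdots\varphi^{p-1}(s).$$
The left side generates $\Pi_C$. The right side equals $s^p$ in $\Pi_C$, because $\varphi$ extends to an automorphism of $C\otimes_Z\breve L$ preserving $v$. This is impossible, since $\Pi_C\neq1$.
\end{proof}

\section{Unitary groups at valuations of rational rank two}\label{suk}

We keep the field $L$. The outer case occurs only for $p=2$, and then \S\ref{nrd} applies to $D$ over $E$.

\begin{prop}\label{J}
The map $\NN(A)\to H^3(L)$, $\mu\mapsto\cores_{E/L}((\mu)\cup[A])$, is injective. In the outer case $r_D(L^*)=I(D)\cap\ker(\cores_{E/L})$.
\end{prop}

\begin{proof}
By (\ref{norms}) it suffices to prove the second assertion. One inclusion holds because $\cores[D]=0$. If $E/L$ is ramified, corestriction is injective and both sides vanish. If $E/L$ is unramified, then $E^*=L^*\OO_E^*$. Let $u$ be a unit with $\cores r_D(u)=0$. By \eqref{coinv} and (\ref{norms}), $r_D(u)=(1-\tau)r_D(u_1)$ for some unit $u_1$. Since $\tau[D]=-[D]$, this equals $r_D(u_1\bar u_1)$.
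\end{proof}

\begin{theorem}\label{whitehead}
$SUK_1(A)$ is trivial for every $A$ over $L$.
\end{theorem}

\begin{proof}
We use induction on the degree of $D$ and apply (\ref{induction}). Let $x$ represent an element of $SUK_1(D)$. By (\ref{norms}) we may identify a balanced class with an element $\chi\in I(D')$, and we must show that $\chi\in r_{D'}(L^*)$. In the outer case $\cores_{M/L_i}\chi=0$ for $i=1,2$, by (\ref{J}).

\emph{Suppose that $E/L$ is ramified.} The inertia group of $M/L$ contains some $\tau_i$. So $M/L_i$ is ramified and $\chi=0$. From now on $E=L$ or $E/L$ is unramified.

\emph{Suppose that $k_D=k_E$.} Then $M/E$ is ramified and $I(D')=\Xi(k_E)[m/p]=p\,I(D)$. This settles the inner case. In the outer case $M/L_1$ is unramified. So \eqref{coinv} gives $\chi=2(1-\tau)\psi$ with $\psi\in\Xi(k_E)[m]$. Thus $\chi$ is the restriction of $(1-\tau)\psi$, which lies in $r_D(L^*)$ by (\ref{J}).

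\emph{Suppose that $k_D\ne k_E$.} We choose $M$ more carefully. We may assume that $x$ is a unit, since in the outer case all values are taken by symmetric elements. Some commutator has residue $\gamma(a)/a\ne1$, with $a\in k_D$ and $\gamma\in\Gal(k_D/k_E)$. This residue is not in $k_E$, for otherwise it would be a $p$-power root of unity. So we may assume that $\bar x\notin k_E$. Then $E(x)$ contains an unramified extension $M$ of $E$ of degree $p$. It is admissible, because in the outer case $\Gal(k_D/k)$ is generalized dihedral.

The algebras $D$ and $D'$ have the same $m$ and $k_D$. Also $\chi$ is fixed by $\sigma$; in the outer case this follows from $\tau_i\chi=-\chi$. So $\chi=\res\psi$ with $\psi\in\Xi(k_E)$, and $\psi\in I(D)$ by (\ref{norms}). This settles the inner case. In the outer case $\cores_{E/L}\psi$ vanishes over the two distinct unramified quadratic extensions $L_1$ and $L_2$. So it is zero, and $\psi\in r_D(L^*)$ by (\ref{J}).
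\end{proof}

We use the following properties of the Rost invariant (\cite[Part II, \S9]{GMS}). For an absolutely simple simply connected group it generates the normalized invariants with values in $H^3(-,\Q/\Z(2))$. It is preserved by the inclusions $SU(h)\subset SU(h\perp h')$. If $A'$ is the centralizer of a symmetric separable quadratic subfield $L_1\subset A$, then on $R_{L_1/L}SU(A',\tau)\subset SU(A,\tau)$ it induces the corestriction of the Rost invariant of $SU(A',\tau)$. In both inclusions the Rost multipliers are $1$.

\begin{theorem}\label{rost}
If $p=2$ and $E/L$ is ramified, then the Rost invariant $H^1(L,SU(A,\tau))\to H^3(L)$ has trivial kernel.
\end{theorem}

\begin{proof}
We use induction on the degree $n$ of the division algebra $D$ equivalent to $A$. By Witt cancellation and \eqref{kernel}, the inclusions $SU(h)\subset SU(h\perp h')$ have trivial kernel on $H^1$. So we may take the group to be $SU(\HH_r)$, where $\HH_r$ is the sum of an even number $r$ of planes $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ over $D$. We are free to increase $r$ and to choose the involution of $D$. A torsor $\xi$ is given by a hermitian matrix $s$ and an element $z\in E^*$ with $\Nrd(s)=z\bar z$. Its points are the matrices $b$ with $b^*\HH_rb=s$ and $\Nrd(b)=z$ (\cite[29.18]{KMRT}). Suppose that the Rost invariant of $\xi$ is zero.

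Let $n=1$. The quadratic form $s(x,x)$ lies in $I^3_q(L)$. Its invariant $e_3$ is a multiple of the Rost invariant, so the form lies in $I_q^4(L)$ (\cite[\S16]{EKM}). This group is zero, since $\cd_2L\le3$ in characteristic $0$ and $[L:L^2]\le4$ in characteristic $2$. So $s$ is hyperbolic, and $\xi$ is trivial by \eqref{kernel}. Now let $n>1$.

\emph{Step 1. There is an admissible $M\subset D$ which is totally ramified over $L$.} If $f=1$, any admissible $M$ will do. In general $r_D$ kills $L^*$, and $L^*\OO_E^*$ has index $2$ in $E^*$. So by (\ref{norms}), $f\le2$, and $I(D)$ has exponent $n$ if $\Xi(k)\ne0$. Let $f=2$. Choose a separable quadratic extension $L_1/L$ whose value group is neither $\Gamma_L$ nor $\Gamma_E$, and put $M=EL_1$. Let $D'$ be the division algebra of $D\otimes_EM$. We have $M^*=\OO_M^*L_1^*E^*$, and $r_{D'}$ maps each factor into $\Xi(k)[m]$. The remark on exponents, applied to $D'$ and $M/L_1$, gives $\deg D'\le m=n/2$. So $M$ embeds in $D$. We take $\tau=\tau_1$.

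\emph{Step 2. We may assume that $s$ has entries in $D'$.} Let $V$ be the anisotropic part of $s$. By induction $\xi$ is trivial over $L_2$, so $V\otimes L_2$ has a lagrangian $W$. Since $V$ is anisotropic, $V\otimes L_2$ is the direct sum of $W$ and its Galois conjugate $W'$. Let $L_2$ act naturally on $W$ and through conjugation on $W'$. This action descends to $V$. So $M=E\otimes L_2$ acts on $V$, and $L_1$ acts by self-adjoint maps. Let $V'=\{x\in V\mid ax=xa\text{ for all }a\in L_1\}$. Then $V=V'\otimes_{D'}D$, and the values of $s$ on $V'\times V'$ commute with $L_1$. This gives the claim.

\emph{Step 3. We may assume that $\xi$ comes from $D'$.} Consider the groups
$$B=\{(a,z)\in L_1^*\times E^*\mid N_{L_1/L}(a)=z\bar z\},\qquad B_0=\{(N_{M/L_1}y,N_{M/E}y)\mid y\in M^*\}.$$
Embed $L^*$ diagonally in $B$. If $(a,z)\in B$, then $N_{M/L_2}(a/z)=1$. By Hilbert 90, $a/z=\tau_1(y)/\sigma(y)$ for some $y$. Then $a/N_{M/L_1}y=z/N_{M/E}y$ lies in $L^*$. So $B=L^*B_0$, and $B/B_0$ is killed by $2$. The pair $(s,z)$ has a class $(\Nrd_{D'}s,z)$ in $B/B_0$. We shall make this class trivial by adding trivial pairs.

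Write $L_1=L(\eta)$, $\eta'=\sigma(\eta)$ and $t=\eta+\eta'$. The map $x\mapsto\eta x-x\eta'$ is a map of $D'$-bimodules $D\to D'$. Let $e_1=1$, and let $e_2\in D^*$ induce $\sigma$. For a symmetric $u\in D^*$, let $s_u\in M_2(D')$ be the image of the matrix $(\tau(e_i)ue_j)$ under this map. Then
$$s_u=b^*\begin{pmatrix}-tu&u\\u&0\end{pmatrix}b=(b_ub)^*\HH_1(b_ub),\qquad b=\begin{pmatrix}e_1&e_2\\e_1\eta&e_2\eta\end{pmatrix},\quad b_u=\begin{pmatrix}1&0\\-\omega tu&u\end{pmatrix},$$
where $\omega\in E$ has trace $1$. So $(s_u,\Nrd(u)\Nrd(b))$ is a trivial pair. Moreover $s_1^{-1}s_u$ is the matrix of left multiplication by $u$ on the right $D'$-space $D$. So $\Nrd_{D'}(s_u)=\Nrd(u)\Nrd_{D'}(s_1)$. Hence the class of this pair is $\Nrd(u)$ times a class independent of $u$.

Since $r_D(L^*)=0$, (\ref{norms}) and (\ref{whitehead}) show that every element of $L^*$ is a product of elements $\Nrd(u)$ with $u$ symmetric. Allowing $u=1$, we may take an even number of factors. After adding the corresponding pairs we have $\Nrd_{D'}(s)=N_{M/L_1}y$ and $z=N_{M/E}y$ for some $y$.

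Now $(s,y)$ defines a torsor $\xi'$ over $L_1$ under the special unitary group of a hyperbolic form over $D'$, and $\xi'$ induces $\xi$. As $L_1/L$ is ramified, corestriction is injective on $H^3$. So $\xi'$ has Rost invariant zero, and it is trivial by induction.
\end{proof}

\section{Comparison with divisorial valuations}\label{passage}

Let $v$ be a non-divisorial valuation of $F$, and fix finitely many elements of $F^*$. Choose a regular proper model on which they define morphisms to $\mathbb P^1$, and on which their divisors lie in a divisor with strict normal crossings. The centre of $v$ is a closed point $P$. Choose parameters $\pi_1,\pi_2$ at $P$ adapted to this divisor. Each given element is then a \emph{monomial} $u\pi_1^a\pi_2^b$, with $u$ a unit at $P$.

Let $\nu\in\Omega_F$ be given by $\pi_1$. Let $w$ be the rank two valuation of $F_\nu$ which refines $\nu$ and is centred at $P$. Its residue field is $\kappa(P)$, and $w(u\pi_1^a\pi_2^b)=(a,b)$. On monomials $v=\phi\circ w$, where $\phi(a,b)=av(\pi_1)+bv(\pi_2)$. On the given elements $v$ and $w$ have the same sign.

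\begin{lemma}\label{passH3}
Suppose that $\kappa$ is perfect of characteristic $p>0$. If $\alpha\in H^3(F)$ vanishes over $F_\nu$ for all $\nu\in\Omega_F$, then it vanishes over $F_v^{(p)}$.
\end{lemma}

\begin{proof}
By \eqref{HS}, $\alpha$ is given by a cocycle which involves finitely many symbols $\{a,b\}$ over $\breve F$. Choose the normal crossings divisor so that it contains the images of the divisors of their entries. The entries are then monomials at the centre $\breve P$ of $v$ on the unramified base change of the model. Replacing each symbol by $w(a)\wedge w(b)$ gives a character of the stabilizer $\Gal_{\kappa(P)}$ of $\breve P$. This character is zero, by \eqref{HS} applied to the henselization of $(F_\nu,w)$. The image of $\alpha$ under (\ref{residue}) is obtained from it by restricting and applying $\Lambda^2\phi$.
\end{proof}

\begin{lemma}\label{passQ}
Let $Q_j=\sum_{i\le k}c_{jik}x_ix_k$ be finitely many quadratic forms over $F$, and let $\alpha_i,\beta_j\in v(F^*)\otimes\Q$. Suppose that $v(c_{jik})+\beta_j\ge\alpha_i+\alpha_k$, and that for all vectors $x$ over $F$
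$$\min_j\big(v(Q_j(x))+\beta_j\big)=2\min_i\big(v(x_i)+\alpha_i\big).$$
Then for some $\nu\in\Omega_F$ the $Q_j$ have no nontrivial common zero over $F_\nu$.
\end{lemma}

\begin{proof}
Choose $N\geq1$ and $f_i,g_j\in F^*$ with $v(f_i)=N\alpha_i$ and $v(g_j)=N\beta_j$. Apply the construction above to the nonzero elements among $f_i$, $g_j$, $c_{jik}$ and $c_{jik}^Ng_j/f_if_k$. Put $a_i=w(f_i)/N$ and $b_j=w(g_j)/N$. Then $w(c_{jik})+b_j\ge a_i+a_k$, with equality exactly when equality holds for $v$.

Suppose that $y\ne0$ is a common zero over $F_\nu$, and let $\mu=\min(w(y_i)+a_i)$. If $i$ attains this minimum, let $x_i\in F$ be a monomial with $w(y_i-x_i)>w(y_i)$. Otherwise let $x_i=0$. Then $\min(v(x_i)+\alpha_i)=\phi(\mu)$. In $Q_j(x)$, the nonzero terms for which equality holds are monomials with the same exponent $2\mu-b_j$. Since $Q_j(y)=0$, the sum of their unit coefficients vanishes at $P$. The other terms have larger value under $v$. So $v(Q_j(x))+\beta_j>2\phi(\mu)$ for all $j$, a contradiction.
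\end{proof}

\section{Local-global principle at the residue characteristic}\label{lgp}

In this section and the next, $\kappa$ is perfect. A group of type $A$ over $F$ is a product of Weil restrictions of groups $SU(A,\tau)$. By Shapiro's lemma it suffices to consider $G=SU(A,\tau)$.

Let $X$ be the normal projective curve over $K$ with function field $F$. Let $X^{an}$ be its Berkovich space and $\MM$ the sheaf of meromorphic functions. Each point $x$ defines a valuation of $F$, which is divisorial or non-divisorial. The points of type $3$ give the valuations of rational rank $2$. The field $\MM_x$ is henselian (\cite[\S2]{Be}), so it contains the corresponding henselization of $F$. For a smooth variety, the points over this henselization are dense in the points over the completion. Thus a smooth variety with points over all $F_\nu$ and all $F_v^h$ has points over all $\MM_x$.

We use two results of Mehmeti (\cite[\S\S2, 3]{Me}).
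\begin{enumerate}
\item[(M1)] A torsor under a connected rational group over $F$ is trivial if it has a point over every $\MM_x$.
\item[(M2)] Every open cover of $X^{an}$ is refined by a finite cover by connected affinoid domains which fall into two classes. Members of the same class are disjoint, and members of different classes meet in finitely many points, all of type $3$.
\end{enumerate}

\begin{theorem}\label{unitary}
The bijection \eqref{kernel} identifies $\Sha_{div}(F,SU(A,\tau))$ with
$$\Sha(A):=\ker\Big(\NN(A)\to\prod_{\nu\in\Omega_F}\NN(A\otimes F_\nu)\Big).$$
\end{theorem}

\begin{proof}
Let $\xi\in\Sha_{div}(F,SU(A,\tau))$. We must show that its image in $H^1(F,U(A,\tau))$ is trivial. This image is a hermitian form $\langle s\rangle$, and it is trivial exactly when $\langle s,-1\rangle$ is hyperbolic. The group $U(A,\tau)$ is rational. So by (M1) and descent in odd degree, it suffices to prove triviality over $L=F_v^{(2)}$ for each non-divisorial $v$. We may assume that the centre $E$ of $A\otimes L$ is a field.

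Let ${\rm char}(\kappa)=2$. If $v$ has rational rank $1$, apply (\ref{rank1}). If $v$ has rational rank $2$ and $E/L$ is ramified, apply (\ref{passH3}) to the Rost invariant of $\xi$, and then (\ref{rost}).

In all the remaining cases $E$ has an integral element $\omega$ of trace $1$. Also the division algebra $D$ of $A\otimes L$ is defectless over $L$, by \S\ref{nrd} or by Ostrowski's theorem. Suppose that $\langle s,-1\rangle$ is equivalent over $L$ to a nonzero anisotropic form $h=\langle s_1,\dots,s_r\rangle$ over $D$. As in the theorems of Springer and Larmour, we have
\begin{equation}\label{springer}
v(h(x,x))=\min_iv(t_i),\qquad t_i=\tau(x_i)s_ix_i.
\end{equation}
Indeed, let $v(t_1)$ be minimal, and suppose that $\eta=t_1^{-1}h(x,x)$ has positive value. By Hensel's lemma there is $z\in L(\eta)$ with $z+\omega\bar\omega z^2=-\eta$. Then $y=1+\omega z$ satisfies $\tau(y)t_1y=t_1-h(x,x)$. Replacing $x_1$ by $x_1y$ gives an isotropic vector, which is absurd.

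Choose an $L$-basis $(e_j)$ of $D$ with $v(\sum a_je_j)=\min v(a_je_j)$. All these data, and the equivalence of $h$ with $\langle s,-1\rangle$, are defined over a finite extension $F'\subset L$ of $F$. By \eqref{springer} the coordinates of $h(x,x)$ satisfy the hypotheses of (\ref{passQ}) over $F'$. The weights are $v(e_j)+v(s_i)/2$ on the source and $v(e_j)$ on the target. So $h$ has no isotropic vector over some divisorial completion of $F'$. But $h$ is hyperbolic over every such completion, a contradiction.
\end{proof}

Let $A_\ell$ be the $\ell$-primary component of $A$. It admits a unitary involution, and the $\ell$-primary part of $\NN(A)$ is $\NN(A_\ell)$ over every field. So the $\ell$-primary part of $\Sha(A)$ is $\Sha(A_\ell)$.

The next proof follows the usual pattern of patching (\cite{HHK}, \cite{Me}). Since the group $H$ of \S\ref{prel} need not be rational, we replace a birational parametrization by an \'etale one.

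\begin{prop}\label{patch}
Suppose that $SUK_1(A\otimes F_v^h)$ is trivial for all $v$ of rational rank $2$. Then a right $H$-torsor $Y$ over $F$ with points over all $\MM_x$ is trivial.
\end{prop}

\begin{proof}
By (M2), $X^{an}=U_0\cup U_1$, where the $U_i$ are affinoid, $\Sigma=U_0\cap U_1$ is a finite set of points of type $3$, and there are points $y_i\in Y(\MM(U_i))$. Every component of $U_i$ meets $\Sigma$. The ring $F_\Sigma=\OO(\Sigma)$ is the product of the completions of $F$ at the points of $\Sigma$. Over the henselizations, every point of $H$ is a product of symmetric elements and commutators. By weak approximation in vector spaces, $H(F)$ is therefore dense in $H(F_\Sigma)$. So we may assume that $y_0=y_1g$, with $g\in H(F_\Sigma)$ as close to $1$ as we like.

The conjugates of the space of symmetric elements span the Lie algebra of $H$. Indeed, over an algebraic closure this Lie algebra consists of the pairs of matrices with equal traces, and the symmetric elements form the diagonal. Hence for suitable $g_j\in A^*$ the map $(s_j)\mapsto\prod g_j(1+s_j)g_j^{-1}$, with $s_j$ symmetric, is smooth at $0$. Restricting it to a linear subspace gives a rational map $\varphi:\mathbb A^e\dashrightarrow H$ which is \'etale at $0$, with $\varphi(0)=1$.

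Choose an effective divisor $\mathfrak d$ with $H^1(X,\OO(\mathfrak d))=0$, and put $B_i=\Gamma(U_i,\OO(\mathfrak d))^e$. By GAGA and the Mayer--Vietoris sequence, the map $B_0\oplus B_1\to F_\Sigma^e$, $(b_0,b_1)\mapsto b_1-b_0$, is onto. Since $K$ is discretely valued, it has a bounded linear section $c\mapsto(b_0(c),b_1(c))$. Near $0$, the map
$$c\mapsto\varphi^{-1}\big(\varphi(b_1(c))\varphi(b_0(c))^{-1}\big)$$
is the identity plus a convergent series of terms of degree at least $2$. By the contraction principle its image contains a neighbourhood of $0$. So $g=\varphi(b_1)\varphi(b_0)^{-1}$ with $\varphi(b_i)\in H(\MM(U_i))$. The points $y_i\varphi(b_i)$ agree on $\Sigma$. They glue to a point over $\MM(X^{an})=F$.
\end{proof}

\begin{theorem}\label{wild}
If ${\rm char}(\kappa)=p>0$, then $\Sha_{div}(F,G)$ has no $p$-torsion for any group $G$ of type $A$ over $F$.
\end{theorem}

\begin{proof}
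We may assume that the index of $A$ is a power of $p$. Let $\mu\in\Sha(A)$, and let $v$ be non-divisorial. Then $\mu$ is trivial over $F_v^{(p)}$. This follows from (\ref{rank1}) in rational rank $1$, and from (\ref{passH3}) and (\ref{J}) in rational rank $2$. Hence $\mu$ is trivial over $F_v^h$. In the same way (\ref{whitehead}) shows that $SUK_1(A\otimes F_v^h)$ is trivial in rational rank $2$. Now apply (\ref{patch}) to the $H$-torsor $\{y\mid\Nrd(y)\in\mu\G_m\}$.
\end{proof}

\section{Virtual cohomological dimension 1 and 2}\label{cd}

Let $\ell$ be a prime different from ${\rm char}(\kappa)$. Suppose that the index of $A$ is a power of $\ell$, and that we are in the inner case if $\ell$ is odd. We need the following results of Suresh (\cite[Theorems 1.3 and 1.4]{Su}).
\begin{enumerate}
\item[(S1)] If $SU(A,\tau)$ is defined over $K$ and the curve has good reduction, then $\Sha(A)=0$.
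\item[(S2)] $\Sha(A)$ is a quotient of a finite product of groups $SUK_1(A\otimes F_\wp)$. Here the $F_\wp$ are the fields attached to the branches of a regular model.
\end{enumerate}
Each $F_\wp$ has a henselian valuation which extends that of $K$, with value group $\Z^2$ and residue field finite over $\kappa$.

\begin{lemma}\label{signs}
Let $k$ be a perfect field with ${\rm char}(k)\ne\ell$ and $\cd_\ell k(\sqrt{-1})\le2$. Let $k'/k$ be finite Galois with group $\Delta$. Let $B$ be a central simple $k'$-algebra of $\ell$-power index whose class is $\Delta$-invariant up to sign, and put $N=\Nrd(B^*)$. Then $k^*\to(k'^*/N)^\Delta$ is onto and $H^1(\Delta,N)=0$. Moreover $SUK_1$ is trivial for all algebras of $\ell$-power index over $k$.
\end{lemma}

\begin{proof}
Let $W$ be the set of orderings of $k'$ at which $B$ is not split. It is $\Delta$-stable, and $N$ consists of the elements which are positive on $W$ (\cite[24.8]{Sus} and \cite[Theorem 2.1]{BP2}, applied over an $\ell$-special closure). If $W\neq\emptyset$ and the signs of $b$ on $W$ are $\Delta$-invariant, then $\Tr_{k'/k}(b)$ has the same signs. This gives the surjectivity, and Hilbert 90 gives $H^1(\Delta,N)=0$. For the last assertion (cf.\ \cite{CM}) we may assume that $k$ is $\ell$-special. Balanced classes are Galois invariant, so (\ref{induction}) applies.
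\end{proof}

\begin{prop}\label{tame}
Let $L$ be henselian, with value group $\Z^2$ and perfect residue field $k$ of characteristic different from $\ell$. Let $D$ be a division algebra of $\ell$-power degree as in \S\ref{prel}, with $\ell=2$ in the outer case. Then $SUK_1(D)$ is trivial in each of the following cases:
\begin{enumerate}
\item[(a)] $\cd_\ell k(\sqrt{-1})\le1$;
\item[(b)] $\cd_\ell k(\sqrt{-1})\le2$, $D$ is split by an unramified extension, and $k_D/k_E$ is cyclic.
\end{enumerate}
\end{prop}

\begin{proof}
We use three facts about tame algebras (\cite{Er}, \cite{HW}, \cite{TW}). If $E/L$ is ramified, then $SUK_1(D)$ is trivial; so we exclude this case. A representative with residue $1$ is trivial in $SUK_1(D)$. Finally, for a unit $x$ the residue of $\Nrd(x)$ is $\tilde N(x)^m$, where $\tilde N(x)=N_{k_D/k_E}\Nrd_{\bar D}(\bar x)$ and $m^2=[\ker\theta:\Gamma_E]$.

Represent an element of $SUK_1(D)$ by a unit $x$. Put $\epsilon(x)=\tilde N(x)$ in the inner case and $\epsilon(x)=\tilde N(x)/\tilde N(\tau x)$ in the outer case. This is an $m$-th root of unity. Put $\Delta=\Gal(k_D/k)$, and let $N$ and $W$ be as in (\ref{signs}) for $B=\bar D$.

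\emph{We may assume that $\epsilon(x)=1$.} In case (b), $m=1$. Consider case (a). If $\bar D$ is not commutative, then $W\ne\emptyset$, since the $\ell$-primary Brauer classes of $k_D$ are detected by its real closures. The root of unity $\epsilon(x)$ is positive on $W$, so it is $1$.

Suppose that $\bar D=k_D$. Choose $d_1,d_2\in D^*$ whose values form a basis of $\Gamma_D$, such that suitable multiples $f_1v(d_1),f_2v(d_2)$ form a basis of $\ker\theta$. Expanding $[d_1^{f_1},d_2^{f_2}]$ as a product of conjugates of $[d_1,d_2]$ shows that its residue is $\tilde N([d_1,d_2])$. This is a primitive $m$-th root of unity, because the commutator pairing on $\ker\theta/\Gamma_E$ is nondegenerate. In the inner case we multiply $x$ by a power of $[d_1,d_2]$. In the outer case we take $d_1,d_2$ symmetric, and $d_3$ symmetric of value $-v(d_1d_2)$. Then $\epsilon(d_1d_2d_3)=\tilde N([d_1,d_2])$, and we multiply $x$ by a power of $d_1d_2d_3$.

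Put $z=\Nrd_{\bar D}(\bar x)$. We claim that in the inner case $z$ is a product of elements $\gamma(b)/b$ with $b\in N$. In the outer case we claim that $z=\prod z_\rho$, where $\rho$ runs over the reflections and $z_\rho\in N^\rho$. Granting this, (\ref{signs}) shows that $\bar x$ is the residue of a product of commutators and of elements symmetric for unitary involutions of $D$. Hence $x$ is trivial.

To prove the claim, let $J$ be the kernel of the map $\Z[\Delta]\to\Z$ which sends reflections to $-1$ and all other group elements to $1$. Under $N\simeq(\Z[\Delta]\otimes N)^\Delta$ we have $z\in(J\otimes N)^\Delta$. There is an exact sequence
$$0\to\Lambda\to P\to J\to0.$$
In the inner case $P=\bigoplus_\gamma\Z[\Delta]$ maps by right multiplication by $\gamma-1$, where $\gamma$ runs over generators of $\Delta$. In the outer case $P=\bigoplus_\rho\Z[\Delta](1+\rho)$, where $\rho$ runs over reflections generating $\Delta$. It suffices to lift $z$ to $(P\otimes N)^\Delta$, so it suffices to show that $H^1(\Delta,\Lambda\otimes N)=0$.

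In case (b) take one generator $\gamma$, or two reflections. Then $\Lambda=\Z$ and (\ref{signs}) applies.

In case (a) take all $\gamma$, or all reflections. Here $k_D^*/N$ is the group of all continuous maps $W\to\{\pm1\}$ (\cite{Sch}). It is an induced module, since $\Delta$ acts freely on $W$. So $H^1(\Delta,\Lambda\otimes N)=H^1(k,S)$, where $S$ is the torus with cocharacter lattice $\Lambda$. This group is $\ell$-primary. By Scheiderer's Hasse principle (\cite{Sch}), applied over an $\ell$-special closure, it injects into the product of the corresponding groups over the real closures of $k$. These vanish if $H^1(\langle c\rangle,\Lambda)=0$ for every $c\in\Delta$ of order $2$, that is, if $P^c\to J^c$ is onto. If $c$ is not a reflection, then $J^c=(1+c)J$. If $c$ is a reflection, then $J^c$ is generated by the elements $(1+c)\gamma=\gamma(1+\gamma^{-1}c\gamma)$. In both cases $J^c$ lifts to $P^c$.
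\end{proof}

\begin{theorem}\label{sufficient}
Let $\kappa$ be perfect, $\ell$ any prime and $G$ a group of type $A$ over $F$. Then $\Sha_{div}(F,G)$ has no $\ell$-torsion in each of the following cases:
\begin{enumerate}
\item[(a)] $\cd_\ell\kappa(\sqrt{-1})\le1$;
\item[(b)] $G$ is defined over $K$ and $\cd_\ell\kappa(\sqrt{-1})\le2$;
\item[(c)] $G$ is defined over $K$ and $F=K(X)$ with $X$ as in (\ref{C}).
\end{enumerate}
\end{theorem}

\begin{proof}
The hypotheses persist under finite extensions of $K$. So it suffices to show that $\Sha(A)=0$ when the index of $A$ is a power of $\ell$. By (\ref{wild}) we may assume that $\ell\ne{\rm char}(\kappa)$. If $\ell$ is odd, then $\NN(A)$ injects under quadratic extensions, so we may assume that we are in the inner case. Now (c) follows from (S1), and (a) from (S2) and (\ref{tame}). In case (b) the class of $A$ is the sum of an unramified class and a cyclic class defined by an unramified character. This remains true over $F_\wp$. So the division algebra over $F_\wp$ is split by an unramified extension, and $k_D/k_E$ is cyclic (\cite[\S5]{JW}). Hence (S2) and (\ref{tame}) apply again.
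\end{proof}

\section{Counterexamples}\label{examples}

\begin{lemma}\label{translation}
Let $D$ be a central simple algebra of degree $\ell^2$ over a field $L$, $Y$ an elliptic curve over $L$, $Q\in\ell^2Y(L)$ and $y\in SL_1(D\otimes L(Y))$. Then $y(P+Q)=y(P)$ in $SK_1(D)$ for all but finitely many $P\in Y(L)$.
\end{lemma}

\begin{proof}
The class of $y$ in $K_1(D\otimes L(Y))$ is torsion. So its boundary in the free group $\bigoplus_PK_0(D\otimes L(P))$ is zero, and it lifts to $K_1(Y,D\otimes\OO_Y)$. Multiplying by a lift and pushing forward gives a homomorphism $K_0(Y)\to K_1(D)$. It sends the class of a rational point $P$ to $y(P)$, for almost all $P$. Write $Q=\ell^2Q'$. The divisors $(P+Q)-(P)$ and $\ell^2((P+Q')-(P))$ are linearly equivalent, and $\ell^2$ kills $SK_1(D)$. The lemma follows.
\end{proof}

All our examples have the following form. Let $\zeta\in K$ be a primitive $\ell^2$-th root of unity, $Y$ an elliptic curve over $K$ and $Q\in\ell^2Y(K)$ a point of order $\ell^2$. Put $X=Y/\langle Q\rangle$ and $F=K(X)$. Choose $g\in K(Y)^*$ with $g(P+Q)=\zeta g(P)$, and put $\lambda=g^{\ell^2}\in F^*$. Let $A$ be a central simple algebra of degree $\ell^2$ over $F$. If $\lambda=\Nrd(d)$ with $d\in A$, then $y=d/g$ has reduced norm $1$ and
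\begin{equation}\label{monodromy}
y(P+Q)=\zeta^{-1}y(P).
\end{equation}
So by (\ref{translation}), \emph{$\lambda$ is not a reduced norm if $A=D\otimes_KF$ and $\zeta$ is nontrivial in $SK_1(D)$.}

\begin{theorem}\label{necessary}
Let $\kappa$ be perfect. If $\cd_\ell\kappa(\sqrt{-1})\ge2$, then $\Sha_{div}(F,G)$ has $\ell$-torsion for some $F$ and some group $G$ of type $A$ over $F$. If $\cd_\ell\kappa(\sqrt{-1})\ge3$, then $G$ can be chosen over $K$.
\end{theorem}

\begin{proof}
We have $\ell\ne{\rm char}(\kappa)$. We may replace $K$ by a finite unramified extension $K'$, since over $F\supset K'$ a $K'$-group $G$ is a direct factor of $R_{K'/K}G$. By the norm residue theorem we may thus assume that $\zeta\in K$, and that there is a nonzero symbol $(\bar a,\bar b)$, respectively $(\bar a,\bar b,\bar c)$, modulo $\ell$ over $\kappa$. Lift its entries to units of $K$, and let $B=(a,b)_\ell$.

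Let $t$ be a parameter of $K$ and $q=t^{\ell^3}$. Take the Tate curve $Y=\G_m/q^{\ell^2\Z}$, and let $Q\in\ell^3Y(K)$ be the class of $q$. Then $X=\G_m/q^\Z$. The map $Y\to X$ is onto on points over every complete valued extension of $K$, in particular over the finite extensions. Hence $\lambda$ is an $\ell^2$-th power in every $F_\nu$. It remains to find an algebra for which $\lambda$ is not a reduced norm. The two computations in $SK_1$ below are of the kind introduced by Platonov.

Suppose that $(\bar a,\bar b,\bar c)\ne0$, so that $\bar c\notin\Nrd(\bar B^*)$. Then $D=B\otimes(c,t)_\ell$ is a division algebra with $\bar D=\bar B\otimes\kappa(\gamma)$, where $\gamma^\ell=\bar c$. Define $\sigma$ by $\sigma(\gamma)=\zeta^\ell\gamma$. The map $x\mapsto\Nrd_{\bar D}(\bar x)$ sends commutators to elements $\sigma(z)/z$ with $z\in\Nrd(\bar D^*)$. It sends $\zeta$ to $\sigma(\gamma)/\gamma$. If $\zeta$ were trivial in $SK_1(D)$, we would get $\gamma\in\kappa^*\Nrd(\bar D^*)$. Taking norms would give $\bar c\in\Nrd(\bar B^*)$. This proves the second assertion.

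For the first, consider the isogeny $\G_m/t^{\ell^2\Z}\to X$, $z\mapsto z^\ell$. It is a $\mu_\ell$-torsor, given by some $h\in F^*$. Put $A=B\otimes(h,t)_\ell$. Let $L$ be the completion of $K(u)$ for a Gauss valuation with $v(u)/v(t)$ irrational, and let $P_0\in Y(L)$ be the class of $u$. Define $\psi:Y_L\to Y_L$ by $\psi(P)=P_0+\ell P$. Multiplication by $\ell$ on $X$ factors through the isogeny, so $\psi^*h\equiv u$ modulo $\ell$-th powers. Thus $\psi^*A\simeq D\otimes L(Y)$, where $D=B\otimes(u,t)_\ell$ over $L$.

Suppose that $\lambda\in\Nrd(A^*)$, and write $Q=\ell Q_1$ with $Q_1\in\ell^2Y(K)$. Then \eqref{monodromy} and (\ref{translation}), applied to $\psi^*y$ and $Q_1$, show that $\zeta$ is trivial in $SK_1(D)$. But $D$ is a division algebra with $\bar D=\bar B$. The group $D^*$ is generated by units and by the two generators of $(u,t)_\ell$. These two act trivially on $\bar D$ and commute up to an $\ell$-th root of unity. So $x\mapsto\Nrd_{\bar D}(\bar x)$ kills commutators. It sends $\zeta$ to $\zeta^\ell\ne1$, a contradiction.
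\end{proof}

\begin{theorem}\label{imperfect}
For every prime $p$ there are $K$, $X$ and $D$ as in (\ref{D}).
\end{theorem}

\begin{proof}
Take $\ell=p$ and normalize $v(p)=1$. Choose a rational number $\epsilon$ with
$$v(\zeta-1)=\frac1{p(p-1)}<\epsilon<\frac{p}{(p-1)(2p-1)}.$$
Over a large enough finite extension of the completion of $\Q_p^{nr}$ we can find $\zeta$, an element $\varpi$ with $v(\varpi)=\frac1{p-1}-\epsilon>0$, an elliptic curve $Y$ with good ordinary reduction, and a point $Q$. We take $Q$ to be $p^2$ times a rational point, with both $Q$ and its reduction of order $p^2$. Let $K$ be a complete discretely valued extension whose residue field is the separable closure of $\bar{\mathbb F}_p(\bar a_1,\bar b_1,\bar a_2,\bar b_2)$, where $a_i,b_i$ are units with algebraically independent residues.

Let $D$ be the tensor product of the two symbol algebras with generators $x_i,y_i$ and relations
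$$x_i^p=1+\varpi^pa_i,\qquad y_i^p=b_i,\qquad y_ix_i=\zeta^px_iy_i.$$
Put $\alpha_i=(x_i-1)/\varpi$. The $\alpha_i$ and $y_i$ generate an order, which is commutative modulo $(\zeta^p-1)/\varpi$, an element of value $\epsilon$. Its reduction is the field $\kappa(\bar a_1^{1/p},\bar b_1^{1/p},\bar a_2^{1/p},\bar b_2^{1/p})$. So $D$ is a division algebra, and every element of $D^*$ is a scalar times a unit of this order. Hence $v(x-1)\ge\epsilon$ on $[D^*,D^*]$, and $\zeta$ is nontrivial in $SK_1(D)$. Thus $\lambda$ is not a reduced norm from $D\otimes F$.

The isogeny $Y\to X$ extends to an \'etale cover of the smooth models. The closed points of these models have separably closed residue fields. So $\lambda$ is a $p^2$-th power in $F_\nu$ for every $\nu\in\Omega_F$ other than the valuation $\eta$ of the special fibre.

At $\eta$ the cover is unramified. Let $\sigma$ be translation by $Q$, and let $\beta$ be an integral element of trace $1$. Then $g_0=\sum_j\zeta^{-j}\sigma^j(\beta)$ lies in $gF_\eta^*$, and $v(g_0-1)\ge v(\zeta-1)$. So modulo $p^2$-th powers $\lambda$ equals $\lambda_0=g_0^{p^2}$, and
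$$v(\lambda_0-1)\ge\frac p{p-1}>(2p-1)\epsilon.$$

Let $L$ be a complete extension of $K$. In $L[x_i]$ we have $\Tr(\alpha_i^j)=\pm p/\varpi^j$ for $0\le j<p$. So traces from $\OO_L[\alpha_i]$ have value at least $(p-1)\epsilon$. This ring is Galois stable. Therefore
$$N(1+T\alpha_i^{p-1})=1+c_1T+\dots+c_pT^p,$$
where $v(c_1)=(p-1)\epsilon$, the $c_j$ with $j<p$ are such traces, and $c_p$ is integral. By Hensel's lemma, every $1+w\in L$ with $v(w)>p\epsilon$ is the norm of some $1+w'$ with $v(w')=v(w)-(p-1)\epsilon$. Applying this twice shows that $\lambda_0$ is a norm from $F_\eta[x_1,x_2]$. This is a maximal subfield of $D\otimes F_\eta$. So $\lambda$ is a reduced norm over every $F_\nu$, and it gives a nontrivial element of $\Sha_{div}(F,SL_1(D))$.
\end{proof}

\end{document}
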